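\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Unique preduals for subspaces of Lipschitz spaces}
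\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga and Vico showed that strong uniqueness of the predual can be lost on passing to a weak$^*$ closed hyperplane, and left open whether this can happen inside a Lipschitz space. With C\'uth, they later proved that $\mathrm{Lip}_0(M)$ itself always has a strongly unique predual. We prove that, for every metric space $M$ and for real or complex scalars, a weak$^*$ closed subspace $V$ of $\mathrm{Lip}_0(M)$ has a strongly unique predual as soon as $\mathrm{Lip}_0(M)/V$ does not contain $c_0$. In particular, this holds in every finite codimension. The condition is optimal: for a separable Banach space $W$, all quotients of Lipschitz-free spaces by copies of $W$ are unique preduals if and only if $W$ has no complemented copy of $\ell_1$.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{predual} of a Banach space $X$ we mean a closed subspace $Y\subset X^*$ for which the evaluation map $X\to Y^*$ is a surjective isometry. A dual space $X$ has a \emph{strongly unique predual} when there is only one such $Y$, and a \emph{unique predual} when all of them are isometric. One then also calls $Y$ a (strongly) unique predual. Strong uniqueness holds when $Y$ has the Radon-Nikod\'ym property or $X$ is a von Neumann algebra \cite{Godefroy}, and when $Y$ is separable and L-embedded \cite{Pfitzner}. On the other hand, $c_0$ and $c$ are non-isometric spaces with the same dual.

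The space $\Lip_0(M)$ of real Lipschitz functions on a pointed metric space $M$ has a canonical predual, the Lipschitz-free space $\lipfree{M}$. Weaver \cite{Weaver18} studied its uniqueness by means of a lemma stating that weak$^*$ closed hyperplanes inherit the property of having a strongly unique predual. Aliaga and Vico \cite{AV} refuted that lemma with a renorming of $\ell_1$, and proved by other means that $\Lip_0(M)$ has a strongly unique predual when $M$ is a finite-dimensional convex set. Soon afterwards, Aliaga, C\'uth and Vico \cite{ACV} removed all assumptions on $M$.

As remarked in \cite{AV}, the counterexample leaves open whether Weaver's lemma is true for hyperplanes of Lipschitz spaces. We show that it is, and that one may go far beyond codimension $1$. We allow the functions to take values in a finite-dimensional normed space $E$, so that complex scalars are included.

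\begin{theorem}
\label{th:1}
Let $M$ be a metric space, $E$ a finite-dimensional normed space, and $V$ a weak$^*$ closed subspace of $\Lip_0(M,E)$. Suppose that $\Lip_0(M,E)/V$ contains no isomorphic copy of $c_0$ or, more generally, that the quotient map is not an isomorphism on any copy of $c_0$. Then $V$ has a strongly unique predual.
\end{theorem}

The hypothesis holds if $V$ has finite codimension. It also holds if the quotient is reflexive or separable, since a dual space that contains $c_0$ contains $\ell_\infty$ \cite{BP}. The case $E=\RR$, $V=\Lip_0(M)$ is the main theorem of \cite{ACV}, which we do not use. For proper subspaces, some cases follow from the classical criteria. For instance, the quotient of a separable L-embedded space such as $\lipfree{\RR}=L_1$ by a reflexive subspace is L-embedded \cite[Chapter IV]{HWW}. These criteria are unavailable already for $\lipfree{\RR^2}$, which contains $L_1$ and is not L-embedded \cite{BGLMPS}.

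Some restriction on $V$ is needed, as the dual of every separable space is a weak$^*$ closed subspace of the Lipschitz space $\ell_\infty$. Our second result says that no weaker condition on the isomorphism type of the preannihilator of $V$ would suffice.

\begin{theorem}
\label{th:2}
For a separable real Banach space $W$, the following are equivalent:
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $W$ has no complemented subspace isomorphic to $\ell_1$,
\item $\lipfree{M}/W'$ is a strongly unique predual for every metric space $M$ and every subspace $W'\subset\lipfree{M}$ isomorphic to $W$,
\item $\lipfree{M}/W'$ is a unique predual for all such $M$ and $W'$.
\end{enumerate}
\end{theorem}

The proof in \cite{ACV} finds subspaces of $\Lip_0(M)$ that are closed in every weak$^*$ topology, and enlarges $M$ to a length space. Our subspace $V$ need not be stable under cutting off or truncating functions, so we work instead with estimates that tolerate a small distance to $V$. We first show that every functional in a predual of $V$ is almost determined by a compact subset of $M$. Next, if a bounded net tends to $0$ pointwise, its limit with respect to that predual has zero derivative along curve fragments. An approximation by locally flat functions then forces the limit to vanish. Testing against cone-shaped functions goes back to \cite{Weaver18}, and reductions to $L_\infty$ appear in \cite{AV,ACV}. Other borrowed ideas are credited where they are used.

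Each theorem is proved in its own section. We write $B_X$ for the closed unit ball of a Banach space $X$.

\section{Proof of Theorem 1}

The real parts of the functionals in a complex predual form a real predual, so we may use real scalars. We may also assume that $M$ is complete. Denote the norm of $E$ by $\abs{\cdot}$. For a map $f:M\to E$ and $u\neq v$ in $M$, put
$$
\Delta f(u,v)=\frac{\abs{f(u)-f(v)}}{d(u,v)} \qquad\text{and}\qquad \lipnorm{f}=\sup_{u\neq v}\Delta f(u,v).
$$
Let $X=\Lip_0(M,E)$ be the space of Lipschitz maps that vanish at the base point $0$, with norm $\lipnorm{\cdot}$. It is a dual space, and on bounded sets its weak$^*$ topology is that of pointwise convergence (see \cite{Weaver2} for background). Any Lipschitz map $f$ will be regarded as an element of $X$ by identifying it with $f-f(0)$. Pointwise conditions always refer to $f$ itself, and the \emph{support} of $f$ is the set $\set{f\neq 0}$. We let $B$ be the set of all $1$-Lipschitz maps $M\to E$, and write $d_A=d(\cdot,A)$ for non-empty $A\subset M$.

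Three elementary constructions will be used repeatedly.
\begin{itemize}
\item \emph{Truncation.} Given a Lipschitz function $q\geq 0$ on $M$, let $f^q(u)$ be the image of $f(u)$ under the radial retraction onto $q(u)B_E$. Radial retractions are $2$-Lipschitz, so
$$
\lipnorm{f^q}\leq 2\lipnorm{f}+\lipnorm{q},\qquad \abs{f^q}=\min\set{\abs{f},q},\qquad \abs{f-f^q}=(\abs{f}-q)^+ .
$$
\item \emph{Products.} If $m:M\to[0,1]$ is Lipschitz and $\abs{f}\leq a$ on the support of $m$, then $\lipnorm{mf}\leq\lipnorm{f}+a\lipnorm{m}$.
\item \emph{Gluing.} If $w:M\to\RR$ is $1$-Lipschitz and $f,h\in B$ satisfy $\abs{f}\leq w^+$ and $\abs{h}\leq w^-$, then $f+h\in B$. Indeed, only pairs with $w(u)>0>w(v)$ need checking, and for them $\abs{f(u)-h(v)}\leq w(u)-w(v)$.
\end{itemize}

Fix $V$ as in Theorem \ref{th:1} and consider the seminorm
$$
\rho(f)=\dist(f,V),\qquad f\in X .
$$
As $V$ is weak$^*$ closed, $\rho$ is lower semicontinuous for pointwise convergence on bounded sets. An operator that is not an isomorphism on any copy of $c_0$ maps weakly unconditionally Cauchy series to convergent series \cite{BP}. Applying this to the quotient map, we get
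\begin{equation}
\label{eq:wuc}
\sup_{u\neq v}\sum_n\Delta f_n(u,v)<\infty \quad\Longrightarrow\quad \lim_{m\to\infty}\rho\Big(\sum_{n\geq m}f_n\Big)=0 ,
\end{equation}
where the series is summed pointwise in $X$. The condition on the left also implies that $\rho(f_n)\to 0$ and that $\varphi(f_n)\to 0$ for every $\varphi\in X^*$. It is satisfied by every bounded sequence with pairwise disjoint supports, because at most two terms of the sum are then non-zero. This is the only way in which the hypothesis on the quotient will be used.

For non-empty $A\subset M$ and $r>0$, let $N(A,r)$ be the set of all $h\in B$ that vanish on $A$ and on $\set{d_A\geq r}$. Put $\rho_A(r)=\sup\set{\rho(h):h\in N(A,r)}$.

\begin{lemma}
\label{lm:collar}
For every non-empty $A\subset M$, we have $\rho_A(r)\to 0$ as $r\to 0$.
\end{lemma}

\begin{proof}
Otherwise there is $\eta>0$ such that each $N(A,r)$ contains some $h$ with $\rho(h)>\eta$. For a constant $s>0$, the map $h-h^s$ has norm at most $3$ and is supported in $\set{s<d_A<r}$. It tends to $h$ uniformly as $s\to0$, so $\rho(h-h^s)>\eta$ for small $s$. Repeating with $s$ in place of $r$, we obtain a bounded, disjointly supported sequence on which $\rho>\eta$. This is impossible.
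\end{proof}

Part (b) of the next lemma is a form of the compact reduction principle of \cite{ANPP}; compare its use for property (V$^*$) in \cite{APQ}. Part (a) concerns an arbitrary functional, which may be far from weak$^*$ continuous. From now on, $F$ denotes a non-empty finite subset of $M$.

\begin{lemma}
\label{lm:compact}
Given $\varphi\in X^*$ and $\eta>0$, there is a compact set $K\subset M$ containing $0$ such that
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $\abs{\varphi(f)}+\rho(f)\leq\eta$ if $f\in B$ is supported in $U(F)=\set{d_F<d_K/4}$ for some $F$, and
\item $\rho(f)\leq\eta$ if $f\in B$ vanishes on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The seminorm $\sigma=\abs{\varphi}+\rho$ tends to $0$ along bounded, disjointly supported sequences. Hence there is $\delta_0>0$ such that $\sigma(f)\leq\eta$ whenever $f\in B$ has bounded support and vanishes on $\set{d(0,\cdot)<\delta_0}$. Put $F_0=\set{0}$ and $\delta_j=2^{-j}\delta_0$. For each $j\geq 1$ there is a finite set $F_j$ such that
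\begin{equation}
\label{eq:Fj}
\sigma(f)\leq 2^{-j}\eta\quad\text{if $f\in B$ is supported in $\set{d_F<\delta_j}\setminus\set{d_{F_j}<\delta_j}$ for some $F$.}
\end{equation}
Indeed, if a candidate for $F_j$ fails, add to it the offending set $F$ and try again. Were this to go on forever, the offending maps would have disjoint supports.

Let $K$ be the closure of
$$
\bigcup_{j\geq 0}\set{u\in F_j : d_{F_l}(u)\leq 4\delta_l\text{ for all }l<j}.
$$
For each $l$, all but finitely many points of this union are within $4\delta_l$ of $F_l$. So $K$ is compact, and $0\in K$. Define
$$
\chi_j=\min\set{1,(2-d_{F_j}/\delta_j)^+},\qquad m_0=1-\chi_0,\qquad m_j=\chi_0\cdots\chi_{j-1}(1-\chi_j)\quad(j\geq1).
$$
Suppose that $j\geq1$ and $\chi_0\cdots\chi_{j-1}$ does not vanish at $x$. Then some $u\in F_{j-1}$ has $d(x,u)<2\delta_{j-1}$, and $d_{F_l}(u)<2\delta_l+2\delta_{j-1}\leq4\delta_l$ for $l<j-1$. Thus $u\in K$, and $d_K(x)<4\delta_j$.

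Now let $f\in B$ be supported in $U(F)$. If $u\in F$ and $d(x,u)<d_K(x)/4$, then $\frac45d_K(u)<d_K(x)<\frac43d_K(u)$. So $U(F)$ is bounded and lies at a positive distance from $K$. It follows that $\abs{f}\leq d_K$ and that $f=\sum_jm_jf$ is a finite sum. The product estimate gives $\lipnorm{m_0f}\leq 4$, whence $\sigma(m_0f)\leq4\eta$. For $j\geq1$ we have $\lipnorm{m_j}\leq2/\delta_j$, and therefore $\lipnorm{m_jf}\leq9$. On the support of $m_jf$ we have $d_{F_j}\geq\delta_j$ and $d_F<d_K/4<\delta_j$, so \eqref{eq:Fj} applies. Altogether, $\sigma(f)\leq13\eta$.

Finally, let $f\in B$ vanish on $K$, and put $q=(d_K-4d_F)^+$. Then $f^q$ is supported in $U(F)$, has norm at most $7$, and agrees with $f$ on $F$. Letting $F$ increase, lower semicontinuity yields $\rho(f)\leq91\eta$. It remains to replace $\eta$ with $\eta/91$.
\end{proof}

\bigskip

For the rest of this section, fix a predual $Y\subset V^*$ and put $\tau=\sigma(V,Y)$. All closed balls of $V$ are $\tau$-compact. The following notation records what this says about nets that are only close to $V$.

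\begin{definition}
Given a non-empty bounded set $S\subset X$ and $\eta\geq0$, let $H(S,\eta)$ be the set of all $g\in V$ such that
$$
\lipnorm{f+g}\leq\sup_{h\in S}\lipnorm{f+h}+2\rho(f)+\eta\qquad\text{for every }f\in X .
$$
\end{definition}

This set increases with $S$ and $\eta$, is closed under bounded pointwise limits, and satisfies $tH(S,\eta)=H(tS,t\eta)$ for $t>0$.

\begin{lemma}
\label{lm:hull}
If a net $(v_i)$ in $V$ converges to $g$ in $\tau$ and eventually satisfies $\dist(v_i,S)\leq\eta$, then $g\in H(S,\eta)$.
\end{lemma}

\begin{proof}
Let $f\in X$ and $f'\in V$. Eventually $\lipnorm{f'+v_i}\leq\lipnorm{f-f'}+\sup_{h\in S}\lipnorm{f+h}+\eta$. Balls of $V$ are $\tau$-closed, so $\lipnorm{f'+g}$ obeys the same bound. Add $\lipnorm{f-f'}$ and take the infimum over $f'$.
\end{proof}

For a $1$-Lipschitz function $p:M\to[0,\infty)$, define
$$
w_F=\min_{u\in F}\big(d(u,\cdot)-p(u)\big)^+,\qquad Z_p=\set{h\in B:\abs{h}\leq p},\qquad Z_p(F)=\set{h\in Z_p:\abs{h}\leq w_F}.
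$$
The next lemma is the central step. Its proof uses a multiple of $g$ as part of the test function.

\begin{lemma}
\label{lm:gauge}
Suppose that $\rho\leq\eta$ on $Z_p$, and that $g\in H(Z_p(F),\eta)$ for every $F$. Then $\lipnorm{g}\leq6\eta$.
\end{lemma}

\begin{proof}
Assume $g\neq0$, and set
$$
s(u,v)=\min\set{d(u,v),p(u)+p(v)},\qquad c=d-\tfrac12s,\qquad \beta=\sup_{u\neq v}\frac{\abs{g(u)-g(v)}}{c(u,v)} .
$$
Since $d/2\leq c\leq d$, we have $\lipnorm{g}\leq\beta<\infty$. Put $g_0=2g/\beta\in V$. Then $\abs{g_0(u)-g_0(v)}\leq2d(u,v)-s(u,v)$, so
\begin{equation}
\label{eq:room}
\lipnorm{g_0+h}\leq2\qquad\text{for all }h\in Z_p .
\end{equation}

Fix $u,v$ with $g(u)\neq g(v)$, and let $e$ be the unit vector in the direction of $g(v)-g(u)$. Choose $a\in[0,p(v)]$ and $b\in[0,p(u)]$ with $a+b=s(u,v)$, and put
$$
t=\big((a-d(v,\cdot))^+-(b-d(u,\cdot))^+\big)\,e .
$$
As $a+b\leq d(u,v)$, gluing with $w=a-d(v,\cdot)$ shows that $t\in B$. Moreover $\abs{t}\leq p$ and $t(v)-t(u)=s(u,v)e$. If $h\in Z_p(\set{u,v})$, then $t$ and $h$ have disjoint supports, and gluing with $w=\max\set{a-d(v,\cdot),b-d(u,\cdot)}$ gives $t+h\in Z_p$. By \eqref{eq:room} and the hypotheses,
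$$
\lipnorm{g_0+t+g}\leq2+2\rho(t)+\eta\leq2+3\eta .
$$
Evaluating at the pair $u,v$, we obtain
$$
\Big(\frac2\beta+1\Big)\abs{g(v)-g(u)}\leq(2+3\eta)\,d(u,v)-s(u,v)\leq(2+6\eta)\,c(u,v).
$$
Dividing by $c(u,v)$ and taking the supremum gives $2+\beta\leq2+6\eta$.
\end{proof}

\begin{proposition}
\label{pr:tight}
Let $\varphi\in B_{X^*}$ be such that $\varphi|_V\in Y$, and let $\eta>0$. Then there is a non-empty compact set $K\subset M$ such that $\abs{\varphi(f)}+\rho(f)\leq\eta$ for every $f\in B$ that vanishes on $K$.
\end{proposition}

\begin{proof}
Take $K$ from Lemma \ref{lm:compact} and put $p=d_K/9$. Then $\rho\leq\eta$ on $Z_p$. Let $f\in B$ vanish on $K$, and put $h=f/18$, so that $\abs{h}\leq p/2$. The truncation $h_F=h^{w_F/2}$ has norm at most $\frac19+\frac12$, so $h_F\in Z_p(F)$ and $h-h_F\in B$. If $h(x)\neq h_F(x)$, then $w_F(x)<p(x)$. Hence some $u\in F$ satisfies
$$
9\,d(u,x)<d_K(x)+d_K(u)\leq2d_K(x)+d(u,x),
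$$
and so $x\in U(F)$. Therefore $\abs{\varphi(h-h_F)}\leq\eta$.

Choose $v_F\in V$ with $\lipnorm{v_F-h_F}\leq2\eta$, and let $g$ be a $\tau$-cluster point of the net $(v_F)$, ordered by inclusion. The sets $Z_p(F)$ decrease with $F$, so Lemma \ref{lm:hull} gives $g\in H(Z_p(F),2\eta)$ for every $F$. By Lemma \ref{lm:gauge}, $\lipnorm{g}\leq12\eta$. Since $\abs{\varphi(v_F)-\varphi(h)}\leq3\eta$ for all $F$, we get $\abs{\varphi(h)}\leq15\eta$. Thus $\abs{\varphi(f)}+\rho(f)\leq271\eta$, and $\eta$ was arbitrary.
\end{proof}

\bigskip

We turn to curves. A \emph{gap} of a compact set $T\subset\RR$ is a bounded component of its complement. A Lipschitz map $T\to E$ extends affinely across the gaps with the same constant, and its derivative will mean that of the extension. Following \cite{AGPP}, a Lipschitz map $g$ on $M$ is \emph{curve-flat} if $(g\circ\gamma)'=0$ almost everywhere on $T$ for every compact $T\subset\RR$ and every Lipschitz $\gamma:T\to M$.

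We need the following result of Kirchheim \cite[Theorem 2 and Lemma 4]{Kirchheim}. Given such a $\gamma$ and $\lambda>1$, almost all of $T$ is covered by the set where the metric derivative of $\gamma$ is $0$ and by countably many compact sets $T_n\subset T$, for which there are $a_n>0$ with
\begin{equation}
\label{eq:kirchheim}
a_n\abs{s-t}\leq d(\gamma(s),\gamma(t))\leq\lambda a_n\abs{s-t}\qquad(s,t\in T_n).
\end{equation}

\begin{proposition}
\label{pr:curves}
If a bounded net $(z_i)$ in $V$ converges to $0$ pointwise and to $g$ in $\tau$, then $g$ is curve-flat.
\end{proposition}

\begin{proof}
We may assume that $\lipnorm{z_i}\leq1$. Let $\lambda\in(1,2]$, let $A\subset M$ be compact with at least two points, and let $k:M\to\RR$ be $1$-Lipschitz with $d(u,v)\leq\lambda\abs{k(u)-k(v)}$ for $u,v\in A$. For $f\in X$, let $\partial f\in L_\infty(k(A),E)$ be the derivative of $f\circ(k|_A)^{-1}$, so that $\norm{\partial f}_\infty\leq\lambda\lipnorm{f}$. We will prove that
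\begin{equation}
\label{eq:goal}
\norm{\partial g}_\infty\leq12(\lambda-1).
\end{equation}
This is enough. Indeed, given $T_n$ as in \eqref{eq:kirchheim}, take $A=\gamma(T_n)$ and let $k$ be a McShane extension of $\gamma(t)\mapsto a_nt$. Then \eqref{eq:goal} gives $\abs{(g\circ\gamma)'}\leq12(\lambda-1)\lipnorm{\gamma}$ a.e.\ on $T_n$. The same bound then holds a.e.\ on $T$, and we let $\lambda\to1$.

\smallskip
\emph{Step 1: splitting the net.} Let $I$ be the convex hull of $k(A)$. For $\xi\in L_\infty(I,E)$, define
$$
J\xi(u)=\int_{I\cap(-\infty,k(u)]}\xi ,\qquad u\in M.
$$
Then $\lipnorm{J\xi}\leq\norm{\xi}_\infty$, $\abs{J\xi}\leq\norm{\xi}_1$, and $\partial J\xi=\xi$ on $k(A)$. We claim that
\begin{equation}
\label{eq:ui}
\rho(J\xi)\to0\quad\text{as }\norm{\xi}_1\to0\text{ with }\norm{\xi}_\infty\leq2 .
\end{equation}
If not, there are $\eta>0$ and a sequence with $\norm{\xi_n}_\infty\leq2$, $\norm{\xi_n}_1\to0$ and $\rho(J\xi_n)>2\eta$. The measures of the sets $\Omega_n=\set{\abs{\xi_n}>\eta}$ tend to $0$, and $\rho(J(\xi_n\one_{\Omega_n}))>\eta$. By lower semicontinuity, this inequality survives the removal from $\Omega_n$ of any set of small enough measure. After passing to a subsequence, we may therefore remove $\bigcup_{m>n}\Omega_m$ and assume that the $\Omega_n$ are disjoint. The maps $J(\xi_n\one_{\Omega_n})$ then satisfy the condition in \eqref{eq:wuc}, a contradiction.

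Let $\xi_i\in L_\infty(I,E)$ be the derivative of the affine extension of $z_i\circ(k|_A)^{-1}$ to $I$. It depends linearly on $z_i$, satisfies $\norm{\xi_i}_\infty\leq2$, and tends to $0$ weakly in $L_2$. By Mazur's theorem, we may replace $(z_i)$ with a net of convex combinations of its tails and assume that $\norm{\xi_i}_1\to0$. This does not alter the pointwise limit or the $\tau$-limit. The map $z_i-J\xi_i$ is constant on $A$; let $y_i$ be the result of subtracting that constant. Thus $y_i\in3B$ vanishes on $A$. By \eqref{eq:ui}, there are $v_i\in V$ with $\lipnorm{v_i-J\xi_i}\to0$. Passing to a subnet, $v_i\to g_1$ in $\tau$. Then $z_i-v_i\to g_2=g-g_1$ in $\tau$, and $\lipnorm{z_i-v_i-y_i}\to0$.

\smallskip
\emph{Step 2: $\norm{\partial g_1}_\infty\leq2(\lambda-1)$.} Fix $\eta>0$ and a unit vector $e\in E$. By \eqref{eq:ui}, every sufficiently short interval $I_0\subset I$ gives a map $f=J(2e\one_{I_0})$ with $\rho(f)<\eta$. Pick $f'\in V$ with $\lipnorm{f-f'}<\eta$, and let $\varphi\in B_Y$. Choose a sequence of indices $i_n$ such that
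$$
\norm{\xi_{i_n}}_1\leq2^{-n},\qquad\lipnorm{v_{i_n}-J\xi_{i_n}}\to0,\qquad\varphi(v_{i_n})\to\varphi(g_1),
$$
and let $g'$ be a $\tau$-cluster point of the sequence $(v_{i_n})$. By Egorov's theorem, $\xi_{i_n}\to0$ uniformly on each of some sets $\Omega_m\subset I_0$ whose measures tend to that of $I_0$. For $f_m=J(2e\one_{\Omega_m})$ we thus have $\limsup_n\lipnorm{f_m+J\xi_{i_n}}\leq2$, and Lemma \ref{lm:hull} gives
$$
\lipnorm{f_m+g'}\leq2+2\rho(f_m).
$$
Now $f_m\to f$ uniformly, and $\rho(f_m-f)\to0$ by \eqref{eq:ui}. Hence $\lipnorm{f+g'}\leq2+2\eta$, and
$$
\varphi(f'+g_1)=\varphi(f'+g')\leq2+3\eta .
$$
As $\varphi\in B_Y$ was arbitrary, $\lipnorm{f+g_1}\leq2+4\eta$. Therefore $\abs{2e+\partial g_1}\leq\lambda(2+4\eta)$ a.e.\ on $k(A)\cap I_0$. Cover $I$ with short intervals, let $\eta\to0$, and let $e$ run over a countable dense subset of the unit sphere. This yields $2+\abs{\partial g_1}\leq2\lambda$ a.e.

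\smallskip
\emph{Step 3: the part of $y_i$ away from $A$.} For $r\in(0,1)$, let $b_{i,r}$ be the truncation of $y_i$ by $(r-d_A)^+$. Then $b_{i,r}\in7N(A,r)$. Since $\abs{y_i}\leq3d_A$, the map $y_i-b_{i,r}$ belongs to
$$
S_r=\set{h\in10B:\abs{h}\leq(4d_A-r)^+}.
$$
Put $\eta_r=7\rho_A(r)+r$, which decreases to $0$ with $r$ by Lemma \ref{lm:collar}. Choose elements of $V$ within distance $\eta_r$ of the $b_{i,r}$, and let $b_r$ be a $\tau$-cluster point of them with respect to $i$. By Lemma \ref{lm:hull},
\begin{equation}
\label{eq:br}
b_r\in H(7N(A,r),\eta_r)\qquad\text{and}\qquad g_2-b_r\in H(S_r,2\eta_r).
\end{equation}

Fix $u\in A$ and a unit vector $e$. Choose $s\in(0,r/4)$ with $20\rho_{\set{u}}(s)\leq\eta_r$, and put
$$
q=(s-d(u,\cdot))^+,\qquad\theta=\max\set{-q,\min\set{q,k-k(u)}}.
$$
Then $\theta e\in N(\set{u},s)$, and $\theta=k-k(u)$ near $u$. Gluing with $w=s-d(u,\cdot)$ shows that $\lipnorm{10\theta e+h}\leq10$ for all $h\in S_r$. By \eqref{eq:br}, $\lipnorm{10\theta e+g_2-b_r}\leq10+3\eta_r$. So
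$$
\abs{10e+\partial(g_2-b_r)}\leq\lambda(10+3\eta_r)
$$
a.e.\ on a neighborhood of $k(u)$ in $k(A)$, and hence a.e.\ on $k(A)$ by compactness. Varying $e$ as before, we get $\norm{\partial(g_2-b_r)}_\infty\leq10(\lambda-1)+6\eta_r$. Let $b\in V$ be a pointwise cluster point of the bounded family $(b_r)$ as $r\to0$. The operator $\partial$ takes bounded pointwise convergence to weak$^*$ convergence, so $\norm{\partial(g_2-b)}_\infty\leq10(\lambda-1)$.

\smallskip
\emph{Step 4: $b=0$.} By \eqref{eq:br}, $b\in H(7N(A,r),\eta_r)$ for every $r$. Fix $r_0\in(0,1)$ and put
$$
p=\tfrac12\min\set{d_A,(r_0-d_A)^+}.
$$
Then $Z_p\subset N(A,r_0)$, so $\rho\leq\eta_{r_0}$ on $Z_p$. Given $F$, take $r\leq r_0/2$ such that $r\leq d_A(u)/4$ for all $u\in F\setminus A$. Let $h\in\frac12N(A,r)$ and let $x$ be in its support. Then $\abs{h(x)}\leq d_A(x)/2=p(x)$. For $u\in F\cap A$ we have $\abs{h(x)}\leq d(u,x)=d(u,x)-p(u)$, and for $u\in F\setminus A$ we have
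$$
d(u,x)-p(u)\geq\tfrac12d_A(u)-r\geq r\geq\abs{h(x)}.
$$
Thus $\frac12N(A,r)\subset Z_p(F)$, and so $b/14\in H(Z_p(F),\eta_{r_0})$ for every $F$. Lemma \ref{lm:gauge} gives $\lipnorm{b}\leq84\eta_{r_0}$. Letting $r_0\to0$, we get $b=0$. Steps 2 and 3 now yield \eqref{eq:goal}.
\end{proof}

\bigskip

The last ingredient is an approximation of curve-flat maps. Given a non-empty compact set $K\subset M$, put
$$
\ell(u,v)=\max\set{d(u,v),d_K(u),d_K(v)}.
$$
We call $f$ \emph{$\kappa$-flat below $r$} if $\Delta f(u,v)\leq\kappa$ whenever $\ell(u,v)\leq r$. The chain argument in the next proof is adapted from \cite{Bate,AGPP}.

\begin{lemma}
\label{lm:chains}
Let $g\in X$ be curve-flat and let $K$ be as above. There is a constant $C$ such that, for every $\kappa\in(0,1)$, some map $f$ with $\lipnorm{f}\leq C$ and $\abs{f-g}\leq(\kappa-d_K)^+$ is $\kappa$-flat below some $r>0$.
\end{lemma}

\begin{proof}
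Suppose first that $g$ is real-valued and $1$-Lipschitz. Give the step from $u$ to $v$ the cost $\kappa d(u,v)$ if $\ell(u,v)\leq r$, and the cost $d(u,v)$ otherwise. Let $D_r(x,y)$ be the infimum of the costs of finite chains from $x$ to $y$. This is a metric, bounded by $d$, that increases as $r$ decreases. We claim that
\begin{equation}
\label{eq:chains}
g(y)-g(x)\leq\lim_{r\to0}D_r(x,y)\qquad\text{for }x,y\in K .
\end{equation}
Let $r_n\to0$, and take chains from $x$ to $y$ whose cost for $r=r_n$ is at most $D_{r_n}(x,y)+r_n$. Their lengths are bounded. Let $\Gamma_n\subset\RR\times M$ be the set of pairs $(t,u)$, where $u$ is a vertex of the $n$-th chain with $d_K(u)\leq r_n$ and $t$ is the length of the chain up to that vertex. The union of the $\Gamma_n$ is totally bounded, so a subsequence converges in the Hausdorff distance to a compact set $\Gamma\subset\RR\times K$. We have $d(u,v)\leq\abs{s-t}$ for $(s,u),(t,v)\in\Gamma_n$. Hence $\Gamma$ is the graph of a $1$-Lipschitz map $\gamma:T\to K$, where $T$ is compact, $\gamma(\min T)=x$ and $\gamma(\max T)=y$.

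Each gap of $T$ is the limit of gaps of the projections of $\Gamma_n$ to $\RR$. Once such a gap is longer than $r_n$, every step in it has $\ell>r_n$: either it is a single step, or each of its steps has an endpoint with $d_K>r_n$. These steps therefore cost their full length. It follows that the total length of the gaps of $T$ is at most $\lim_rD_r(x,y)$. Now $(g\circ\gamma)'$ vanishes a.e.\ on $T$ and is at most $1$ on the gaps. Integrating it gives \eqref{eq:chains}.

Let $F\subset K$ be a finite $\kappa$-net of $K$, and put $f'=\min_{x\in F}\,(g(x)+D_r(x,\cdot))$. This function is $1$-Lipschitz and $\kappa$-flat below $r$. By \eqref{eq:chains}, for small $r$ we have $g-\kappa\leq f'\leq g$ on $F$, and so $\abs{f'-g}\leq3\kappa$ on $K$.

In the general case, apply this to suitable multiples of the coordinates of $g$, with a smaller $\kappa$. We obtain a map $f'$ that is $\kappa$-flat below some $r$, satisfies $\abs{f'-g}\leq\kappa/2$ on $K$, and has norm bounded independently of $\kappa$. Put $f=g+(f'-g)^q$ with $q=(\kappa-d_K)^+$. Then $f=f'$ wherever $d_K$ is small enough, so $f$ has the required properties after decreasing $r$.
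\end{proof}

We must also keep the approximation close to $V$, and with almost the right norm. Both are achieved by separating scales, as in Kalton's embedding of little Lipschitz spaces into $c_0$ \cite{Kalton}.

\begin{lemma}
\label{lm:approx}
Let $g\in V$ be curve-flat, let $K$ be as above, and let $\kappa>0$. Then there is a map $f$ that is $\kappa$-flat below some $r>0$ and satisfies
$$
\lipnorm{f}\leq\lipnorm{g}+\kappa,\qquad\abs{f-g}\leq\kappa,\qquad\rho(f)\leq\kappa .
$$
\end{lemma}

\begin{proof}
Put $r_0=1$. For $n\geq1$, apply Lemma \ref{lm:chains} with $\kappa_n=2^{-n-2}r_{n-1}$ to get a map $f_n$ and a number $r_n\leq\kappa_n$. Fix $u\neq v$, and let $m\geq0$ be the least index with $\ell(u,v)>r_m$. Then
\begin{equation}
\label{eq:scales}
\Delta f_n(u,v)\leq2^{-n}\quad\text{for }n<m,\qquad\Delta(f_n-g)(u,v)\leq2^{-n}\quad\text{for }n>m .
\end{equation}
The first inequality is flatness. For the second, note that $\ell(u,v)>r_{n-1}$. If $d(u,v)\geq r_{n-1}/2$, use $\abs{f_n-g}\leq\kappa_n$. Otherwise $d_K(u)$ and $d_K(v)$ both exceed $r_{n-1}/2\geq\kappa_n$, and $f_n-g$ vanishes at $u$ and $v$.

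By \eqref{eq:scales}, $\sum_n\Delta(f_{n+1}-f_n)(u,v)\leq2+4C$. As $f_n\to g$ uniformly, \eqref{eq:wuc} gives $\rho(f_n)=\rho(g-f_n)\to0$. Again by \eqref{eq:scales}, the average $f$ of $f_{n+1},\dots,f_{2n}$ has norm at most $\lipnorm{g}+2^{-n}+C/n$. It is also $2^{-n}$-flat below $r_{2n}$. So $f$ works when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $\varphi\in B_Y$, and extend it to an element of $B_{X^*}$. Let $(z_i)$ be a net in $B_V$ that converges to $0$ pointwise, and let $\eta>0$. We will find a subnet along which $\limsup\abs{\varphi(z_i)}\leq24\eta$.

Take $K$ from Proposition \ref{pr:tight}. Then $s_i=\max_K\abs{z_i}\to0$. Let $b_i\in3B$ be the truncation of $z_i$ by $(s_i-d_K)^+$. Since $z_i-b_i\in4B$ vanishes on $K$,
$$
\abs{\varphi(z_i-b_i)}+\rho(b_i)\leq4\eta .
$$
Choose $v_i\in V$ with $\lipnorm{v_i-b_i}\leq5\eta$. Along a subnet, $v_i$ converges pointwise to some $v\in V$, and $v_i-v$ converges in $\tau$ to some $g$. We have $\lipnorm{v}\leq5\eta$ because $b_i\to0$ uniformly. Thus
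\begin{equation}
\label{eq:final}
\lipnorm{v_i-v-b_i}\leq10\eta\qquad\text{and}\qquad\limsup\abs{\varphi(z_i)}\leq14\eta+\lipnorm{g}.
\end{equation}
By Proposition \ref{pr:curves}, $g$ is curve-flat. By Lemma \ref{lm:hull}, $g\in H(R_s,10\eta)$ for every $s>0$, where
$$
R_s=\set{h\in3B:\abs{h}\leq(s-d_K)^+}.
$$

Suppose that $g\neq0$ and put $t=\lipnorm{g}/4$. For $\kappa\in(0,t)$, take $f$ and $r$ from Lemma \ref{lm:approx}. Let $s\leq r/2$ and $h\in R_s$, and consider $x\neq y$ in $M$. If $d(x,y)\geq r/2$, or if $h$ vanishes at both points, then $\Delta(f+th)(x,y)\leq\lipnorm{f}+4ts/r$. In the remaining case $\ell(x,y)\leq r$, so $\Delta(f+th)(x,y)\leq\kappa+3t\leq\lipnorm{g}$. Using $tg\in H(tR_s,10t\eta)$ and letting $s\to0$, we get
$$
\lipnorm{f+tg}\leq\lipnorm{g}+3\kappa+10t\eta .
$$
As $\kappa\to0$, the maps $f$ tend uniformly to $g$. Hence $(1+t)\lipnorm{g}\leq\lipnorm{g}+10t\eta$, that is, $\lipnorm{g}\leq10\eta$. By \eqref{eq:final}, the subnet is as required.

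Since the net and $\eta$ were arbitrary, $\varphi$ is pointwise continuous at $0$ on $B_V$. By the Krein-\v{S}mulyan theorem, it is weak$^*$ continuous. So $Y$ is contained in the canonical predual of $V$. The inclusion cannot be strict, or the Hahn-Banach theorem would give a non-zero element of $V$ annihilated by $Y$. Thus $V$ has only one predual.
\end{proof}

\begin{remark}
Theorem \ref{th:1} applies to quotients that are neither reflexive nor separable. For example, $\lipfree{C[0,1]}$ contains a copy $W$ of $C[0,1]$ by \cite[Theorem 3.1]{GK}. The space $W^*$ is an $L_1$-space and so does not contain $c_0$. Hence $\lipfree{C[0,1]}/W$ is a strongly unique predual.
\end{remark}

\section{Proof of Theorem 2}

We use two known results. By Bessaga and Pe\l czy\'nski \cite{BP}, $W^*$ contains a copy of $c_0$ if and only if $W$ contains a complemented copy of $\ell_1$. By Godefroy and Kalton \cite[Theorem 3.1]{GK}, every separable Banach space $N$ is isometric to a complemented subspace of $\lipfree{N}$.

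\begin{proof}[Proof of Theorem \ref{th:2}]
Assume (a), and let $V\subset\Lip_0(M)$ be the annihilator of $W'$. Then $V=(\lipfree{M}/W')^*$, and $\Lip_0(M)/V=(W')^*$ does not contain $c_0$. So (b) follows from Theorem \ref{th:1}. Clearly (b) implies (c).

Suppose now that (a) fails, so that $W$ is isomorphic to $W\oplus\ell_1$. Let $N=W\oplus_\infty c_0$. Then $\lipfree{N}$ is isomorphic to $W\oplus c_0\oplus R$ for some separable space $R$, to which we give an equivalent strictly convex norm. Put $G=c_0\oplus_\infty R$. There is a surjective operator $Q:\lipfree{N}\to G$ whose kernel is isomorphic to $W$, and we may scale it so that $\norm{Q}\leq1$. Choose a dense sequence $(y_n)$ in $B_G$ and a bounded sequence $(\mu_n)$ in $\lipfree{N}$ with $Q\mu_n=y_n$.

Let $M$ be obtained from $N$ by adding points $p_1,p_2,\dots$, with $d(p_n,x)=1+\norm{x}$ for $x\in N$ and $d(p_n,p_m)=2$ for $n\neq m$. Then $\Lip_0(M)=\Lip_0(N)\oplus_\infty\ell_\infty$ and $\lipfree{M}=\lipfree{N}\oplus_1\ell_1$. Define
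$$
\Theta:\lipfree{M}\to G,\qquad\Theta(\mu,a)=Q\mu+\sum_na_ny_n .
$$
This operator maps the unit ball onto a dense subset of $B_G$. Hence $\lipfree{M}/W'$ is isometric to $G$, where $W'=\ker\Theta$. The map $(\mu,a)\mapsto(\mu+\sum_na_n\mu_n,a)$ is an isomorphism of $W'$ onto $\ker Q\oplus\ell_1$, so $W'$ is isomorphic to $W$.

Finally, $G^*=\ell_1\oplus_1R^*$ is also isometric to the dual of $c\oplus_\infty R$. The unit ball of the latter space has extreme points, whereas $B_G$ has none. So $G$ is not a unique predual, and (c) fails.
\end{proof}

\begin{remark}
The equivalence of (a) and (b) also holds for non-separable $W$, provided that $W$ embeds into some $\lipfree{M_0}$. The proof that (a) implies (b) did not use separability. If (a) fails, let $M_1$, $W_1$ and $G$ be the objects constructed above for the space $\ell_1$, and let $M$ be obtained by gluing $M_0$ and $M_1$ at their base points. Then $\lipfree{M}=\lipfree{M_0}\oplus_1\lipfree{M_1}$ contains the copy $W\oplus W_1$ of $W$, with quotient $(\lipfree{M_0}/W)\oplus_1G$. The second predual of $G^*$ shows that this quotient is not a strongly unique predual.
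\end{remark}

\end{document}
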